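\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\SMR}{\mathrm{SMR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Discrete stochastic maximal regularity on arbitrary partitions]{Discrete stochastic maximal regularity on arbitrary partitions and without $H^\infty$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

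\begin{document}

\begin{abstract}
We study one-step time discretizations of parabolic stochastic evolution equations. For schemes that vanish at infinity, we show that stochastic maximal $L^p$-regularity is equivalent to its discrete version on arbitrary partitions, and that this fails for the remaining schemes. On closed subspaces of $L^q$ we extend the equivalence on uniform partitions to $A$-stable schemes such as Crank--Nicolson, and we characterize both properties by a single square function estimate. In particular, on such spaces they follow from deterministic maximal regularity. Finally, we prove the discrete maximal estimate in the trace space $D_A(1-\frac1p,p)$, $p>2$, on arbitrary partitions and for every sectorial operator of angle less than $\pi/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Maximal regularity estimates make it possible to solve nonlinear parabolic equations by fixed point arguments around a linear problem (see the survey \cite{AV25} for the stochastic case). To run such arguments for a numerical method, one needs the estimates for the method itself, with constants that do not depend on the discretization.

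For deterministic equations, $A$-stable methods with constant step size inherit maximal regularity \cite{KLL}, and discontinuous Galerkin methods do so on quasi-uniform partitions \cite{KK}. For stochastic equations, Kazashi \cite{Kaz} treated the implicit Euler scheme with non-uniform steps in a Hilbert space $L^2$-setting. Li and Xie \cite{LX} treated it with uniform steps on $L^q$, for operators with a bounded $H^\infty$-calculus.

The closest earlier work is that of Evangelopoulos-Ntemiris and Veraar \cite{EV}. They prove that stochastic maximal regularity is equivalent to its discrete version for schemes that vanish at infinity, on quasi-uniform partitions \cite[Theorem 3.6 and Remark 3.7]{EV}. They also prove a maximal estimate in the trace space, for uniform partitions and invertible operators with a bounded $H^\infty$-calculus on a subspace of $L^q$ \cite[Theorem 6.1]{EV}. The recent fully discrete theory \cite{E26} relies on the $H^\infty$-calculus as well.

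We improve both theorems of \cite{EV}, and obtain:
\begin{enumerate}[(a)]
\item the equivalence on arbitrary partitions, for exactly those schemes for which it can hold;
\item on subspaces of $L^q$, the equivalence on uniform partitions for $A$-stable schemes, with no condition at infinity;
\item on the same spaces, a necessary and sufficient condition on the operator;
\item the maximal estimate on arbitrary partitions, with no functional calculus, no $L^q$-structure, and no maximal regularity assumption.
\end{enumerate}

\subsection{Formulation of the main results}

Let $\Sigma_\theta=\{z\neq0\colon|\arg z|<\theta\}$. The following assumption is in force throughout.

\begin{assumption}\label{ass}\
\begin{enumerate}[(1)]
\item $X_0$ is a complex UMD space with type $2$, and $A$ is a densely defined sectorial operator on $X_0$ with dense range and angle $\omega(A)<\pi/2$. We put $X_1=D(A)$.
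\item Either $r(z)=b(z)=e^{-z}$, in which case we set $\theta=\pi/2$ and $r(\infty)=0$, or $r$ and $b$ are rational and, for some $\theta\in(\omega(A),\pi/2]$:
\begin{itemize}
\item $|r|\le1$ on $\Sigma_\theta$, and $r(z)=1-z+O(z^2)$ as $z\to0$;
\item $b$ has no poles in $\overline{\Sigma_\theta}$, $b(0)=1$ and $b(\infty)=0$;
\item $\theta=\pi/2$ if $|r(\infty)|=1$.
\end{itemize}
\end{enumerate}
\end{assumption}

Write $X_{1/2}=[X_0,X_1]_{1/2}$ and $X_{\sigma,p}=(X_0,X_1)_{\sigma,p}$. Let $W$ be a cylindrical Brownian motion in a separable Hilbert space $H\ne\{0\}$, and let $T\in(0,\infty]$. A \emph{partition} is a finite sequence $0=t_0<\dots<t_N\le T$. We put $J_n=(t_{n-1},t_n]$ and $\tau_n=|J_n|$. Our constants do not depend on $N$, so infinite partitions are covered by monotone convergence. The scheme is
\begin{equation}\label{eq:scheme}
Y_0=0,\qquad Y_n=r(\tau_nA)Y_{n-1}+b(\tau_nA)\int_{J_n}g\,dW .
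\end{equation}
The schemes of \cite{EV} are those with $b=r$, which forces $r(\infty)=0$. The Crank--Nicolson scheme has $r(z)=\frac{1-z/2}{1+z/2}$ and $b(z)=\frac1{1+z/2}$.

We call $(p,\alpha)$ \emph{admissible} if $p\in(2,\infty)$ and $-1<\alpha<\frac p2-1$, or if $(p,\alpha)=(2,0)$. For a strongly progressively measurable process $g$ with values in $\gamma(H,V)$, put
\[
\|g\|_{p,\alpha,V}^p=\E\int_0^T\|g(t)\|^p_{\gamma(H,V)}\,t^\alpha\,dt .
\]
Let $y(t)=\int_0^te^{-(t-s)A}g(s)\,dW(s)$ be the mild solution. As in \cite{EV}, we write $A\in\SMR(p,T)$ if, whenever $\|g\|_{p,0,X_{1/2}}<\infty$, we have $y\in X_1$ almost everywhere and $\|Ay\|_{L^p(\Omega\times(0,T);X_0)}\le C\|g\|_{p,0,X_{1/2}}$. The discrete version of this estimate is
\begin{equation}\label{eq:DSMR}
\sum_{n=1}^N\Big(\int_{J_n}t^\alpha\,dt\Big)\,\E\|AY_n\|_{X_0}^p\le C^p\|g\|^p_{p,\alpha,X_{1/2}} .
\end{equation}
On quasi-uniform partitions this is the estimate considered in \cite{EV}, up to constants.

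\begin{theorem}[Arbitrary partitions]\label{thm:A}
Let $(p,\alpha)$ be admissible, and consider the assertions:
\begin{enumerate}[(1)]
\item $A\in\SMR(p,T)$;
\item \eqref{eq:DSMR} holds for all $g$ and all uniform partitions, with one constant;
\item \eqref{eq:DSMR} holds for all $g$ and all partitions, with one constant.
\end{enumerate}
If $r(\infty)=0$, then the three assertions are equivalent. If $r(\infty)\ne0$ and $A$ is unbounded, then {\rm(3)} is false. Moreover, {\rm(2)} always implies {\rm(1)}, and {\rm(1)} implies {\rm(2)} if $|r(\infty)|<1$ or $p=2$.
\end{theorem}

On the spaces of \cite[Theorem 1.2]{EV}, the remaining case $|r(\infty)|=1$, $p>2$ can be included, and the operators in question can be described.

\begin{theorem}[Characterization on $L^q$]\label{thm:B}
Suppose that $X_0$ is isomorphic to a closed subspace of $L^q(\calO)$, where $q\in[2,\infty)$ and $\calO$ is $\sigma$-finite. Let $(p,\alpha)$ be admissible with $p>2$. For every scheme in Assumption \ref{ass} the following are equivalent:
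\begin{enumerate}[(1)]
\item $A\in\SMR(p,T)$;
\item \eqref{eq:DSMR} holds for all $g$ and all uniform partitions, with one constant;
\item there is a constant $C$ such that
\begin{equation}\label{eq:SF}
\Big\|\Big(\int_0^\infty|Ae^{-tA}x|^2\,dt\Big)^{1/2}\Big\|_{L^q(\calO)}\le C\|x\|_{X_{1/2}},\qquad x\in X_{1/2}.
\end{equation}
\end{enumerate}
\end{theorem}

Square functions already underlie the theorem of van Neerven, Veraar and Weis \cite{NVW12} that a bounded $H^\infty$-calculus implies stochastic maximal regularity. Their necessity, and the Hilbert space case, are studied in \cite{AV20}. To our knowledge, it has not been shown before that the single estimate \eqref{eq:SF} is sufficient for a merely sectorial operator. This is false in general UMD spaces with type $2$: the operator on $\ell^2(\ell^4)$ constructed in \cite{LNVW} has a bounded $H^\infty$-calculus and fails stochastic maximal regularity.

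\begin{corollary}[Deterministic implies stochastic maximal regularity]\label{cor:R}
In the setting of Theorem \ref{thm:B}, suppose that $\{e^{-tA},\,tAe^{-tA}\colon t>0\}$ is $\mathcal R$-bounded. Then {\rm(1)--(3)} of that theorem hold.
\end{corollary}

By Weis' theorem \cite{Weis}, this hypothesis is equivalent to deterministic maximal $L^p$-regularity on $\R_+$. It cannot be dropped (Remark \ref{rem:ex}).

For the maximal estimate we use the seminorms
\[
[x]_{\sigma,p}=\Big(\int_0^\infty\big(h^{1-\sigma}\|Ae^{-hA}x\|_{X_0}\big)^p\,\frac{dh}h\Big)^{1/p}.
\]
Recall that $\|x\|_{X_0}+[x]_{\sigma,p}$ is an equivalent norm on $X_{\sigma,p}$, and that the first term may be omitted if $A$ is invertible \cite[1.14.5]{Tri}.

\begin{theorem}[Maximal estimate]\label{thm:C}
Let $p\in(2,\infty)$ and $0\le\alpha<\frac p2-1$. There is a constant $C$, independent of $T$, such that for all partitions and all $g$,
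\begin{align}
\E\max_n\,[Y_n]^p_{1-\frac{1+\alpha}p,p}&\le C^p\|g\|^p_{p,\alpha,X_{1/2,\infty}},\label{eq:max1}\\
\E\max_n\,t_n^\alpha[Y_n]^p_{1-\frac1p,p}&\le C^p\|g\|^p_{p,\alpha,X_{1/2,\infty}}\qquad\text{if }r(\infty)=0.\label{eq:max2}
\end{align}
Estimate \eqref{eq:max1} also holds for $(p,\alpha)=(2,0)$, with $X_{1/2,2}$ in place of $X_{1/2,\infty}$. The seminorms may be replaced by the norms of the corresponding spaces $X_{\sigma,p}$ if $A$ is invertible, and also if $T<\infty$, in which case $C$ may depend on $T$.
\end{theorem}

Since $X_{1/2}\hookrightarrow X_{1/2,\infty}$, this contains \cite[Theorem 6.1]{EV}. It applies to Crank--Nicolson with arbitrary steps, and to the operator of \cite{LNVW}, for which \eqref{eq:DSMR} fails. Maximal inequalities for contractive schemes, without gain of regularity, were proved in \cite{NV}. For $p=2$ it matters that we use a real interpolation norm, since the analogous estimate in $X_0$ can fail for analytic semigroups on Hilbert spaces \cite{VW}. A continuous-time relative of our case $p=2$ is \cite[Proposition 2.1]{VW}.

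One case is left open. We do not know whether (1) implies (2) in Theorem \ref{thm:A} when $|r(\infty)|=1$, $p>2$, and $X_0$ is a general UMD space with type $2$.

\subsection*{Overview}
Section \ref{sec:prel} collects preliminaries. Section \ref{sec:A} proves Theorem \ref{thm:A}. As in \cite{EV}, the scheme is compared with the exponential one, but the error is now controlled by maximal functions instead of a convolution inequality. Section \ref{sec:B} proves Theorem \ref{thm:B} and Corollary \ref{cor:R} by a Calder\'on--Zygmund argument for the square of the kernel. Section \ref{sec:C} proves Theorem \ref{thm:C} by reducing it to scalar recursions, and is independent of Sections \ref{sec:A} and \ref{sec:B}.

\subsection*{Notation}
A norm without subscript is that of $X_0$, and $\|\cdot\|_\gamma$ is the norm of $\gamma(H,X_0)$. Constants implicit in $\lesssim$ never depend on $g$ or on the partition. The letter $c$ denotes a small constant in $(0,1]$. We write $M$ for the uncentred Hardy--Littlewood maximal operator on $\R$, and $\langle\psi\rangle_Q$ for the mean of $\psi$ over $Q$. Functions on subintervals of $\R$ are extended by zero.

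\section{Preliminaries}\label{sec:prel}

\subsection{Sectorial operators and interpolation}
Fix $\nu\in(\omega(A),\theta)$ and let $\Gamma=\partial\Sigma_\nu$, oriented counterclockwise. For $z\in\Gamma$ put $B_z=A(z-A)^{-1}$. Sectoriality gives $\|B_zx\|\lesssim\|x\|$ and $\|B_zx\|\lesssim|z|^{-1}\|Ax\|$. Hence
\begin{equation}\label{eq:Bz}
\|B_zx\|\lesssim|z|^{-1/2}\|x\|_{X_{1/2,\infty}}\lesssim|z|^{-1/2}\|x\|_{X_{1/2}} .
\end{equation}
The operators $(|z|+A)(z-A)^{-1}$ are uniformly bounded. Thus, for $x\in X_{1/2,\infty}$ and $\rho=|z|$,
\begin{equation}\label{eq:Bz2}
\|B_zx\|\lesssim\|A(\rho+A)^{-1}x\|,\qquad A(\rho+A)^{-1}x=\int_0^\infty e^{-\rho t}Ae^{-tA}x\,dt .
\end{equation}

Let $\varphi$ be holomorphic on a sector larger than $\Sigma_\nu$, with $\varphi(z)-\frac{\varphi(0)}{1+z}=O\big(\frac{|z|}{1+|z|^2}\big)$ there. Then
\begin{equation}\label{eq:dun}
A\varphi(A)x=\frac1{2\pi i}\int_\Gamma\varphi(z)B_zx\,dz,\qquad x\in X_{1/2,\infty}.
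\end{equation}
Indeed, for $\varphi(z)=(1+z)^{-1}$ this is the residue theorem. If $\varphi(0)=0$, it follows from the Dunford formula \cite[Chapter 2]{Haase}, \eqref{eq:Bz}, and the closedness of $A$. If $\varphi$ decays exponentially, \eqref{eq:dun} extends to all $x\in X_0$ by density.

Young's inequality on the group $(\R_+,\frac{d\rho}\rho)$ gives, for $p\ge1$, $\alpha>-1$ and $\phi\ge0$,
\begin{equation}\label{eq:lap}
\int_0^\infty h^\alpha\Big(\int_0^\infty e^{-ch\rho}\phi(\rho)\,d\rho\Big)^pdh\lesssim\int_0^\infty\rho^{p-1-\alpha}\phi(\rho)^p\,\frac{d\rho}\rho .
\end{equation}
Together with \eqref{eq:Bz2}, the case $(p,\alpha)=(2,0)$ yields
\begin{equation}\label{eq:B2}
\int_\Gamma\|B_zx\|^2\,|dz|\lesssim[x]^2_{1/2,2},\qquad x\in X_{1/2,2}.
\end{equation}

\subsection{Approximation schemes}
Put $\mu(z)=\min\{|z|,|z|^{-1}\}$. For $\beta>0$ and $s\in[1,\infty)$, a change of variables gives
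\begin{equation}\label{eq:mu}
\|\mu^\beta e^{-cm\mu}\|_{L^s(\Gamma,|dz|/|z|)}\lesssim(m+1)^{-\beta},\qquad m\ge0.
\end{equation}

\begin{lemma}\label{lem:scheme}
For $z\in\Gamma$ the following hold.
\begin{enumerate}[(1)]
\item $|b(z)|\lesssim(1+|z|)^{-1}$, $|b(z)-e^{-z}|\lesssim|z|$, and $|r(z)-e^{-z}|\lesssim|z|^2$.
\item $1-|r(z)|\ge c\mu(z)$. Consequently $|r(z)|\le e^{-c\mu(z)}$ and $|z||b(z)|^2\lesssim1-|r(z)|$.
\item If $|r(\infty)|<1$, then $|r(z)|\le e^{-c\min\{|z|,1\}}$. If $r(\infty)=0$, then $|r(z)|\le(1+c|z|)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Assumption \ref{ass}. Near $0$ we have $|r(z)|\le1-c|z|$, because $\operatorname{Re}z=|z|\cos\nu$. On compact subsets of $\Sigma_\theta$ we have $\sup|r|<1$, by the maximum principle. This proves (3), and it proves (2) if $|r(\infty)|<1$.

If $|r(\infty)|=1$, write $r(z)=r(\infty)(1-\lambda z^{-d}+O(|z|^{-d-1}))$ with $\lambda\ne0$ and $d\ge1$. As $|r|\le1$ on the right half-plane, $\operatorname{Re}(\lambda e^{-id\vartheta})\ge0$ for all $|\vartheta|<\pi/2$. This forces $d=1$ and $\lambda>0$, so $1-|r(z)|\ge c/|z|$ for large $z\in\Gamma$.
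\end{proof}

We take $c\le\cos\nu$, so that $|e^{-z}|\le e^{-c|z|}$ on $\Gamma$. By partial fractions, or by standard semigroup bounds for the exponential scheme, $r(\tau A)$ and $b(\tau A)$ are uniformly bounded, $b(\tau A)$ maps $X_0$ into $X_1$, and
\begin{equation}\label{eq:cons}
\|x-r(\tau A)x\|+\|x-b(\tau A)x\|\lesssim\tau\|Ax\|,\qquad x\in X_1.
\end{equation}
The solution of \eqref{eq:scheme} is
\[
Y_n=\sum_{j=1}^nR_{n,j}(A)\Delta_j,\qquad R_{n,j}(z)=b(\tau_jz)\prod_{k=j+1}^nr(\tau_kz),\qquad\Delta_j=\int_{J_j}g\,dW .
\]
We also write $L_{n,j}=t_n-t_{j-1}=\tau_j+\dots+\tau_n$.

\subsection{Stochastic integration and weights}
For $G\in\gamma(H,V)$ let $\xi_G=\sum_i\gamma_iGh_i$, where $(h_i)$ is an orthonormal basis of $H$ and $(\gamma_i)$ is a standard Gaussian sequence. Then $\|G\|^2_{\gamma(H,V)}=\E_\gamma\|\xi_G\|_V^2$. By Fubini's theorem, quadratic estimates such as \eqref{eq:B2} therefore pass from $V$ to $\gamma(H,V)$. For a unit vector $h\in H$, we write $W_h$ for the associated real Brownian motion.

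We use two inequalities from \cite{NVW07}, valid for progressively measurable $G$ and $m\in[2,\infty)$. First,
\begin{equation}\label{eq:BDG}
\E\sup_{t\ge0}\Big\|\int_0^tG\,dW\Big\|^m\lesssim\E\Big(\int_0^\infty\|G\|_\gamma^2\,ds\Big)^{m/2}.
\end{equation}
Second, on $L^q(\calO)$, where $\|G\|_H^2=\E_\gamma|\xi_G|^2$ pointwise on $\calO$,
\begin{equation}\label{eq:BDGq}
\E\Big\|\int_0^\infty G\,dW\Big\|_{L^q}^m\simeq\E\Big\|\int_0^\infty\|G\|_H^2\,ds\Big\|_{L^{q/2}}^{m/2}.
\end{equation}

Let $w_\alpha(t)=|t|^\alpha$. If $(p,\alpha)$ is admissible, then $A\in\SMR(p,T)$ if and only if
\begin{equation}\label{eq:wSMR}
\E\int_0^T\|Ay(t)\|^p\,t^\alpha\,dt\lesssim\|g\|^p_{p,\alpha,X_{1/2}}\quad\text{for all }g;
\end{equation}
see \cite[Theorem 7.9]{AV20} and \cite[Theorem 4.3]{EV}.

If in addition $p>2$, then $w_\alpha$ is an $A_{p/2}$-weight. For $s\in(1,\infty)$, the operator $M$, acting in the time variable, is then bounded on $L^{p/2}(\R,w_\alpha;L^s(\calO))$ and on its dual for the unweighted pairing \cite[Sections 7.1 and 7.5]{Gra}. By duality, for nonnegative functions $u$ and $f$,
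\begin{equation}\label{eq:dual}
\int u\psi\lesssim\int Mf\,M\psi\ \text{ for all }\psi\ge0\quad\Longrightarrow\quad\|u\|_{L^{p/2}(\R,w_\alpha;L^s)}\lesssim\|f\|_{L^{p/2}(\R,w_\alpha;L^s)} .
\end{equation}
This includes the scalar case, in which $\calO$ is a point.

\section{Discrete stochastic maximal regularity on arbitrary partitions}\label{sec:A}

In this section we prove Theorem \ref{thm:A}.

\subsection{Two kernel estimates}
Put $D_{n,j}(z)=R_{n,j}(z)-e^{-L_{n,j}z}$ for $j<n$, and $D_{n,n}=R_{n,n}$. Let
\[
\kappa_{n,j}=L_{n,j}^{-3}\sum_{k=j}^n\tau_k^2 .
\]

\begin{lemma}\label{lem:kernel}
Suppose that $r(\infty)=0$, or that $|r(\infty)|<1$ and the partition is uniform. Then $\|AD_{n,j}(A)\|^2_{\calL(X_{1/2},X_0)}\lesssim\kappa_{n,j}$.
\end{lemma}

\begin{proof}
Let $L=L_{n,j}$, $\tau^*=\max_{j\le k\le n}\tau_k$ and $\rho=|z|$. By \eqref{eq:Bz} and \eqref{eq:dun}, it suffices to show
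\begin{equation}\label{eq:Dint}
\int_\Gamma|D_{n,j}(z)|\,|z|^{-1/2}\,|dz|\lesssim\tau^*L^{-3/2}.
\end{equation}

Suppose that $r(\infty)=0$. By Lemma \ref{lem:scheme},
\begin{equation}\label{eq:Rdecay}
|R_{n,j}(z)|+|e^{-Lz}|\lesssim\prod_{k=j}^n(1+c\tau_k\rho)^{-1}\le(1+cL\rho)^{-1}.
\end{equation}
This gives \eqref{eq:Dint} if $\tau^*\ge L/8$, which includes the case $j=n$. Let $\tau^*<L/8$. Replacing the factors of $R_{n,j}$ by exponentials one at a time, we get
\[
|D_{n,j}(z)|\lesssim(\tau^*\rho+\tau^*L\rho^2)\max_k\prod_{i\ne k}(1+c\tau_i\rho)^{-1}.
\]
For each $k$, the indices $i\neq k$ can be split into three groups, each of total length at least $L/8$. So the product is at most $(1+cL\rho/8)^{-3}$, and integration gives \eqref{eq:Dint}.

Now let the partition be uniform and $|r(\infty)|<1$. The inequality \eqref{eq:Dint} is invariant under scaling, so we may take $\tau^*=1$ and $L=n-j+1$. It is clear for $L=1$. For $L\ge2$, the same telescoping gives $|D_{n,j}(z)|\lesssim(\rho+L\rho^2)e^{-cL\rho}$ if $\rho\le1$. If $\rho\ge1$, then Lemma \ref{lem:scheme} gives $|D_{n,j}(z)|\lesssim\rho^{-1}e^{-cL/2}$. Again \eqref{eq:Dint} follows.
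\end{proof}

The next lemma replaces quasi-uniformity. Its proof follows the classical estimate for Marcinkiewicz integrals, as in \cite{FS}.

\begin{lemma}\label{lem:mesh}
For every partition and all $f,\psi\ge0$,
\[
\sum_{j\le n}\kappa_{n,j}\int_{J_j}f\int_{J_n}\psi\le32\int_\R Mf\,M\psi .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_k\tau_k^2\sum_{j\le k\le n}L_{n,j}^{-3}\int_{J_j}f\int_{J_n}\psi$. Fix $k$ and $i\ge0$, and consider the pairs $j\le k\le n$ with $2^i\tau_k\le L_{n,j}<2^{i+1}\tau_k$. For these, $J_j$, $J_k$ and $J_n$ lie in the interval $I$ with centre $t_k$ and length $2^{i+2}\tau_k$. Their total contribution is at most
\[
\tau_k^2(2^i\tau_k)^{-3}\int_If\int_I\psi\le16\cdot2^{-i}\,\tau_k\inf_{J_k}(Mf\,M\psi)\le16\cdot2^{-i}\int_{J_k}Mf\,M\psi .
\]
Sum over $i$ and $k$.
\end{proof}

\subsection{SMR implies discrete SMR for $p>2$}
Let $A\in\SMR(p,T)$, and assume we are in one of the two cases of Lemma \ref{lem:kernel}. Split
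\[
Y_n=Z_n+\sum_{j=1}^nD_{n,j}(A)\Delta_j,\qquad Z_n=\sum_{j=1}^{n-1}e^{-L_{n,j}A}\Delta_j .
\]
Put $\tilde g(s)=e^{-(s-t_{j-1})A}g(s)$ for $s\in J_j$, and let $\tilde y$ be the mild solution with data $\tilde g$. The semigroup is bounded on $X_{1/2}$, so $\|\tilde g\|_{p,\alpha,X_{1/2}}\lesssim\|g\|_{p,\alpha,X_{1/2}}$. For $t\in J_n$,
\[
Z_n=e^{-\tau_nA}\tilde y(t_{n-1})=e^{-(t_n-t)A}\,\E\big(\tilde y(t)\,\big|\,\mathcal F_{t_{n-1}}\big).
\]
Hence $\E\|AZ_n\|^p\lesssim\E\|A\tilde y(t)\|^p$ for almost all $t\in J_n$. Integrating against $t^\alpha\,dt$ and using \eqref{eq:wSMR}, we obtain \eqref{eq:DSMR} with $Z_n$ in place of $Y_n$.

For the remainder, let $f=\|g\|^2_{\gamma(H,X_{1/2})}$, $u_n=\sum_{j\le n}\kappa_{n,j}\int_{J_j}f$ and $u=\sum_nu_n\one_{J_n}$. By \eqref{eq:BDG} and Lemma \ref{lem:kernel},
\[
\E\|A(Y_n-Z_n)\|^p\lesssim\E\,u_n^{p/2}.
\]
By Lemma \ref{lem:mesh} and \eqref{eq:dual}, we have $\int u^{p/2}w_\alpha\lesssim\int f^{p/2}w_\alpha$ pathwise. Taking expectations proves \eqref{eq:DSMR}.

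\subsection{SMR implies discrete SMR for $p=2$}
Let $A\in\SMR(2,T)$. We first show that
\begin{equation}\label{eq:emb}
[x]_{1/2,2}\lesssim\|x\|_{X_{1/2}} .
\end{equation}
By density and Fatou's lemma we may take $x\in X_1$. Let $g=\one_{(0,\eps)}\,h\otimes x$. For $t>\eps$ we have $\E(W_h(\eps)Ay(t))=\int_0^\eps Ae^{-(t-s)A}x\,ds$. By the Cauchy--Schwarz inequality,
\[
\int_\eps^T\Big\|\frac1\eps\int_0^\eps Ae^{-(t-s)A}x\,ds\Big\|^2dt\le\frac1\eps\int_\eps^T\E\|Ay(t)\|^2\,dt\lesssim\|x\|^2_{X_{1/2}} .
\]
Let $\eps\to0$, and use $\|Ae^{-tA}\|\lesssim t^{-1}$ for $t>T$. This gives \eqref{eq:emb}.

Suppose now that $r(\infty)=0$, or that the partition is uniform. We claim that
\begin{equation}\label{eq:schur}
\int_\Gamma|R_{n,j}(z)|\,|z|^{-1/2}\,|dz|\lesssim L_{n,j}^{-1/2},\qquad\sum_{n\ge j}\tau_nL_{n,j}^{-1/2}|R_{n,j}(z)|\lesssim|z|^{-1/2}.
\end{equation}
If $r(\infty)=0$, both bounds follow from \eqref{eq:Rdecay}; the sum is controlled by a lower Riemann sum of $\int_0^\infty s^{-1/2}(1+cs|z|)^{-1}ds$. For a uniform step $\tau$, the first bound follows from $|z|^{1/2}|b(z)r(z)^m|\lesssim\mu^{1/2}e^{-cm\mu}$ and \eqref{eq:mu}. The second follows from Lemma \ref{lem:scheme}(2), because
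\[
\tau^{1/2}|b(\tau z)|\sum_{m\ge0}\frac{|r(\tau z)|^m}{(m+1)^{1/2}}\lesssim\frac{\tau^{1/2}|b(\tau z)|}{(1-|r(\tau z)|)^{1/2}}\lesssim|z|^{-1/2}.
\]
By \eqref{eq:dun}, the Cauchy--Schwarz inequality, \eqref{eq:schur}, \eqref{eq:B2} and \eqref{eq:emb},
\[
\sum_{n\ge j}\tau_n\|AR_{n,j}(A)x\|^2\lesssim\sum_{n\ge j}\tau_nL_{n,j}^{-1/2}\int_\Gamma|R_{n,j}(z)|\,|z|^{1/2}\|B_zx\|^2\,|dz|\lesssim\|x\|^2_{X_{1/2}} .
\]
The same estimate holds on $\gamma(H,X_{1/2})$. Now \eqref{eq:DSMR} follows from \eqref{eq:BDG} and Fubini's theorem.

\subsection{Discrete SMR implies SMR}
Assume (2) of Theorem \ref{thm:A}. Fix a finite $T'\le T$ and $\eps>0$, and let $Y^\eps$ be the scheme with data $e^{-\eps A}g$ and uniform step $T'/N$. Define $n(t)$ by $t\in J_{n(t)}$. By \eqref{eq:dun},
\[
AY^\eps_{n(t)}=\int_0^{t_{n(t)}}\Big(\frac1{2\pi i}\int_\Gamma R_{n(t),n(s)}(z)e^{-\eps z}B_z\,dz\Big)g(s)\,dW(s).
\]
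The functions $R_{n(t),n(s)}$ are uniformly bounded on $\Gamma$, and for $s<t$ they converge pointwise to $e^{-(t-s)z}$ as $N\to\infty$. By dominated convergence and \eqref{eq:BDG}, $AY^\eps_{n(t)}\to Ae^{-\eps A}y(t)$ in $L^p(\Omega;X_0)$. Fatou's lemma and \eqref{eq:DSMR} give
\[
\E\int_0^{T'}\|Ae^{-\eps A}y(t)\|^p\,t^\alpha\,dt\lesssim\|g\|^p_{p,\alpha,X_{1/2}},
\]
uniformly in $\eps$ and $T'$. Since $X_0$ is reflexive and $A$ is closed, $\|Ax\|\le\liminf_{\eps\to0}\|Ae^{-\eps A}x\|$, where $\|Ax\|=\infty$ for $x\notin X_1$. A second use of Fatou's lemma gives \eqref{eq:wSMR}, and hence (1).

\subsection{Necessity of $r(\infty)=0$}
Assume (3) of Theorem \ref{thm:A}, and let $r(\infty)\ne0$. We show that $A$ is bounded.

Let $\beta=\frac{1+\alpha}p\in(0,\frac12]$ and $\tau=\frac12\min\{T,1\}$. Take two steps $\tau_1=\eps\le\tau$ and $\tau_2=\tau$, and $g=\one_{J_1}h\otimes x$. Then $Y_2=W_h(\eps)\,r(\tau A)b(\eps A)x$, so \eqref{eq:DSMR} gives
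\[
\|Ar(\tau A)b(\eps A)x\|\lesssim\eps^{\beta-1/2}\|x\|_{X_{1/2}}.
\]
The operator $A(r(\tau A)-r(\infty))$ is bounded on $X_0$. Therefore
\[
\|Ab(\eps A)x\|\lesssim\eps^{\beta-1/2}\|x\|_{X_{1/2}} .
\]
Apply this to $e^{-tA}x$, where $t\le\tau$ and $\eps=t^{1+\beta}$. Using \eqref{eq:cons} and $\|e^{-tA}\|_{\calL(X_0,X_{1/2})}\lesssim t^{-1/2}$, we find
\[
\|Ae^{-tA}\|_{\calL(X_0)}\lesssim\eps^{\beta-1/2}t^{-1/2}+\eps t^{-2}=t^{\beta^2+\beta/2-1}+t^{\beta-1}.
\]
This is integrable at $0$. So $e^{-tA}\to I$ in operator norm, and $A$ is bounded. The proof of Theorem \ref{thm:A} is complete.\qed

\begin{remark}
The same example shows that, for unbounded $A$ and arbitrary partitions, the interval $J_n$ in \eqref{eq:DSMR} cannot be replaced by $J_{n+1}$, whatever the value of $r(\infty)$.
\end{remark}

\section{A characterization on $L^q$-spaces}\label{sec:B}

We identify $X_0$ with a subspace of $L^q(\calO)$. The left-hand side of \eqref{eq:SF} is equivalent to the norm of $t\mapsto Ae^{-tA}x$ in $\gamma(\R_+;X_0)$ \cite[Section 9.3]{HNVW}, so \eqref{eq:SF} does not depend on the embedding. Every Hilbert space embeds into an $L^4$-space by means of Gaussian variables. We may therefore assume that $q>2$.

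\subsection{A lemma on positive kernels}
The following lemma combines a sharp function estimate with a duality inequality in the style of Lerner \cite{Ler}.

\begin{lemma}\label{lem:CZ}
Let $\tau>0$ and $J_n=((n-1)\tau,n\tau]$, and let $F_0,F_1,\ldots\ge0$ be measurable functions on $\R_+$. Put
\[
S=\tau\sum_{m\ge0}F_m,\qquad\Phi=\tau\sup_{m\ge0}(m+1)^2|F_{m+1}-F_m|,\qquad u=\sum_{n\ge1}\one_{J_n}\sum_{j=1}^n\int_{J_j}F_{n-j}.
\]
Then $\int u\psi\le C\int M(S+\Phi)\,M\psi$ for all $\psi\ge0$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $S+\Phi$ is locally integrable, and that $\psi$ is bounded and supported in $Q_0=(0,2^d\tau]$ for some $d$.

\emph{Step 1: oscillation.} Let $Q=J_{k+1}\cup\dots\cup J_{k+l}$ and $c_Q=\sum_{j\le k-l}\int_{J_j}F_{k+1-j}$. We claim that
\begin{equation}\label{eq:osc}
\int_Q|u-c_Q|\lesssim|Q|\inf_QM(S+\Phi).
\end{equation}
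By Fubini's theorem, the terms of $u$ with $j>k-l$ contribute at most $\int_{(k-l)\tau}^{(k+l)\tau}S\le2|Q|\inf_QMS$. For $j\le k-l$ and $k<n\le k+l$ we have $|F_{n-j}-F_{k+1-j}|\le l\tau^{-1}(k+1-j)^{-2}\Phi$. So on $Q$ the remaining terms of $u$ differ from $c_Q$ by at most
\[
l\sum_{j\le k-l}\frac{\langle\Phi\rangle_{J_j}}{(k+1-j)^2}\lesssim\inf_QM\Phi ,
\]
as one sees by grouping the indices with $2^il\le k+1-j<2^{i+1}l$. This proves \eqref{eq:osc}.

\emph{Step 2: stopping intervals.} Consider the dyadic subintervals of $Q_0$ of length at least $\tau$. Let $\mathcal S$ be the family generated from $Q_0$ by the following rule: the children of $Q\in\mathcal S$ are the maximal dyadic $Q'\subset Q$ with $\langle\psi\rangle_{Q'}>2\langle\psi\rangle_Q$. Let $E_Q$ be $Q$ minus its children. The sets $E_Q$ are disjoint, and $|E_Q|\ge|Q|/2$. With $\bar\psi=\sum_n\langle\psi\rangle_{J_n}\one_{J_n}$, put
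\[
\psi_Q=\bar\psi\one_{E_Q}+\sum_{Q'\text{ child of }Q}\langle\psi\rangle_{Q'}\one_{Q'}-\langle\psi\rangle_Q\one_Q .
\]
Then $\int\psi_Q=0$, $|\psi_Q|\le4\langle\psi\rangle_Q\one_Q$, and $\bar\psi=\langle\psi\rangle_{Q_0}\one_{Q_0}+\sum_{Q\in\mathcal S}\psi_Q$. Moreover, $\int u\psi=\int u\bar\psi$ and $\int_{Q_0}u\le\int_{Q_0}S$. By \eqref{eq:osc},
\begin{align*}
\int u\psi&\le\langle\psi\rangle_{Q_0}\int_{Q_0}S+4\sum_{Q\in\mathcal S}\langle\psi\rangle_Q\int_Q|u-c_Q|\\
&\lesssim\sum_{Q\in\mathcal S}|E_Q|\inf_Q\big(M\psi\,M(S+\Phi)\big)\le\int M\psi\,M(S+\Phi).\qedhere
\end{align*}
\end{proof}

\subsection{Kernels for $A$-stable schemes}
Suppose that $|r(\infty)|=1$. The phase of $r(z)^m$ behaves differently at $0$ and at $\infty$, so we separate the two regimes. Put
\[
b_1(z)=\frac{b(z)}{1+z},\qquad\eta_1=1,\qquad b_2(z)=\frac{zb(z)}{1+z},\qquad\eta_2=r(\infty).
\]
Then $b=b_1+b_2$. By Lemma \ref{lem:scheme}, for $i=1,2$ and $z\in\Gamma$,
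\begin{equation}\label{eq:bi}
|z|^{1/2}|b_i(z)|\lesssim\mu(z)^{1/2},\qquad|z|^{1/2}|r(z)-\eta_i|\,|b_i(z)|\lesssim\mu(z)^{3/2}.
\end{equation}

\begin{lemma}\label{lem:Km}
Assume \eqref{eq:SF} and $|r(\infty)|=1$. Let $i\in\{1,2\}$, $\tau>0$ and $K_m=Ar(\tau A)^mb_i(\tau A)$. Then, uniformly in $\tau$,
\[
\Big\|\tau\sum_{m\ge0}|K_mx|^2\Big\|_{L^{q/2}}+\Big\|\tau\sup_{m\ge0}(m+1)^2\big||K_{m+1}x|^2-|K_mx|^2\big|\Big\|_{L^{q/2}}\lesssim\|x\|^2_{X_{1/2}} .
\]
\end{lemma}

\begin{proof}
\emph{The sum.} The function $r^mb_i$ is rational, vanishes at $\infty$, and has its poles in the open left half-plane. So it is the Laplace transform of an exponentially decaying function $k_m$, and
\[
K_mx=\int_0^\infty k_m(t)Ae^{-t\tau A}x\,dt .
\]
The map $\zeta\mapsto r(\frac{1-\zeta}{1+\zeta})$ sends the open unit disc into itself. By Littlewood's subordination theorem \cite[Section 1.5]{Dur}, composition with it is bounded on the Hardy space $H^2$. Since $|b_i(\mathrm iy)|^2\lesssim(1+y^2)^{-1}$ for real $y$, Plancherel's theorem gives, for finite sums,
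\[
\Big\|\sum_mc_mk_m\Big\|^2_{L^2(\R_+)}\lesssim\int_\R\Big|\sum_mc_mr(\mathrm iy)^m\Big|^2\frac{dy}{1+y^2}\lesssim\sum_m|c_m|^2 .
\]
By duality, $\sum_m|\int k_m\phi|^2\lesssim\|\phi\|^2_{L^2(\R_+)}$. Therefore $\tau\sum_m|K_mx|^2\lesssim\int_0^\infty|Ae^{-tA}x|^2dt$ almost everywhere on $\calO$, and \eqref{eq:SF} applies.

\emph{The supremum.} Define, pointwise on $\calO$,
\[
\mathcal Nx=\Big(\int_\Gamma\big(|z|^{1/2}|B_zx|\big)^q\,\frac{|dz|}{|z|}\Big)^{1/q}.
\]
The map $\phi\mapsto\rho^{1/2}\int_0^\infty e^{-\rho t}\phi(t)\,dt$ is bounded from $L^2(\R_+)$ into $L^2(\frac{d\rho}\rho)$ by \eqref{eq:lap}, and into $L^\infty$ by the Cauchy--Schwarz inequality. Hence it is bounded into $L^q(\frac{d\rho}\rho)$. Using Fubini's theorem twice, \eqref{eq:Bz2} and \eqref{eq:SF}, we get
\[
\|\mathcal Nx\|_{L^q}^q\lesssim\int_\calO\int_0^\infty\Big|\rho^{1/2}\int_0^\infty e^{-\rho t}Ae^{-tA}x\,dt\Big|^q\,\frac{d\rho}\rho\lesssim\|x\|^q_{X_{1/2}} .
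\]
Now apply H\"older's inequality to \eqref{eq:dun}, pointwise on $\calO$. By \eqref{eq:bi}, Lemma \ref{lem:scheme}(2) and \eqref{eq:mu} with $s=q'$,
\[
|K_mx|\lesssim\tau^{-1/2}(m+1)^{-1/2}\mathcal Nx,\qquad|K_{m+1}x-\eta_iK_mx|\lesssim\tau^{-1/2}(m+1)^{-3/2}\mathcal Nx .
\]
As $|\eta_i|=1$, it follows that $\big||K_{m+1}x|^2-|K_mx|^2\big|\lesssim\tau^{-1}(m+1)^{-2}(\mathcal Nx)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The implication (2)$\Rightarrow$(1) is part of Theorem \ref{thm:A}.

(1)$\Rightarrow$(3): Let $T_0=\min\{T,1\}$, $x\in X_1$ and $g=\one_{(0,T_0)}h\otimes x$. By \eqref{eq:BDGq}, for $t<T_0$,
\[
\E\|Ay(t)\|^p\simeq\Big\|\Big(\int_0^t|Ae^{-sA}x|^2\,ds\Big)^{1/2}\Big\|^p_{L^q}.
\]
The right-hand side increases with $t$. So (1) gives \eqref{eq:SF} with the integral restricted to $(0,T_0/2)$. The rest of the integral is handled by Minkowski's inequality and $\|Ae^{-sA}\|\lesssim s^{-1}$. The estimate extends to $x\in X_{1/2}$ by density and Fatou's lemma.

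(3)$\Rightarrow$(2): First let $|r(\infty)|=1$. Since $b=b_1+b_2$, it suffices to estimate $\sum_{j\le n}K_{n-j}\Delta_j$, with $K_m$ as in Lemma \ref{lem:Km}. Put
\[
F_m(s)=\|K_mg(s)\|_H^2=\E_\gamma|K_m\xi_{g(s)}|^2,
\]
and define $S$, $\Phi$ and $u$ as in Lemma \ref{lem:CZ}, pointwise on $\Omega\times\calO$. Moving $\E_\gamma$ outside the supremum and the $L^{q/2}$-norm, we obtain from Lemma \ref{lem:Km} that
\[
\|S(s)+\Phi(s)\|_{L^{q/2}}\lesssim\E_\gamma\|\xi_{g(s)}\|^2_{X_{1/2}}=\|g(s)\|^2_{\gamma(H,X_{1/2})} .
\]
By \eqref{eq:BDGq}, Lemma \ref{lem:CZ} integrated over $\calO$, and \eqref{eq:dual} with $s=q/2>1$,
\begin{align*}
\sum_n\Big(\int_{J_n}t^\alpha dt\Big)\,\E\Big\|\sum_{j\le n}K_{n-j}\Delta_j\Big\|^p&\lesssim\E\int\|u\|^{p/2}_{L^{q/2}}\,w_\alpha\\
&\lesssim\E\int\|S+\Phi\|^{p/2}_{L^{q/2}}\,w_\alpha\lesssim\|g\|^p_{p,\alpha,X_{1/2}} .
\end{align*}
This proves (2) when $|r(\infty)|=1$. In particular, (3) implies (2) for Crank--Nicolson, and hence it implies (1). For $|r(\infty)|<1$, assertion (2) now follows from Theorem \ref{thm:A}.\qed

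\subsection{Proof of Corollary \ref{cor:R}}
We verify \eqref{eq:SF}. The idea is that type $2$ embeds complex interpolation spaces into $\gamma$-interpolation spaces, as in \cite{SW}. For $\phi\colon\R_+\to X_0$ write
\[
\|\phi\|_*=\Big\|\Big(\int_0^\infty|\phi(t)|^2\,\frac{dt}t\Big)^{1/2}\Big\|_{L^q}.
\]
We use the Kalton--Weis multiplier theorem \cite[Theorem 9.5.1]{HNVW}: pointwise multiplication by a strongly continuous function $\R_+\to\calL(X_0)$ with $\mathcal R$-bounded range is bounded for $\|\cdot\|_*$.

Let $x\in X_{1/2}$. Take an almost optimal holomorphic function on the unit strip for the complex method, and multiply it by $e^{(z-1/2)^2}$. This gives $F$ with $F(\frac12)=x$, Gaussian decay, and $\|F(j+i\,\cdot)\|_{L^2(\R;X_j)}\lesssim\|x\|_{X_{1/2}}$ for $j=0,1$. Put
\[
\phi(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}F(z)s^{z-1/2}\,dz,\qquad s>0.
\]
This does not depend on $a\in[0,1]$, and $x=\int_0^\infty\phi(s)\frac{ds}s$ by Fourier inversion. Let $\phi_0(s)=s^{1/2}\phi(s)$ and $\phi_1(s)=s^{-1/2}A\phi(s)$. Take $a=0$ and $a=1$, and apply Plancherel's theorem pointwise on $\calO$, followed by Minkowski's inequality. This gives $\|\phi_0\|_*+\|\phi_1\|_*\lesssim\|x\|_{X_{1/2}}$. Now
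\[
t^{1/2}Ae^{-tA}x=\int_0^1\sigma^{1/2}\,e^{-tA}\phi_1(\sigma/t)\,\frac{d\sigma}\sigma+\int_1^\infty\sigma^{-1/2}\,tAe^{-tA}\phi_0(\sigma/t)\,\frac{d\sigma}\sigma .
\]
The norm $\|\cdot\|_*$ is invariant under $t\mapsto\sigma/t$. So the triangle inequality and the multiplier theorem give \eqref{eq:SF}.\qed

\begin{remark}\label{rem:ex}
Sectoriality alone does not imply \eqref{eq:SF}. Let $q>2$ and $\lambda_k=2^k$. On $X_0=\ell^2\oplus\ell^q$, which embeds into $L^q$, let
\[
A(x,x')=\big((\lambda_k(x_k+x_k'))_k,(\lambda_kx_k')_k\big)
\]
with its maximal domain. The off-diagonal entry of the resolvent has norm at most $\sum_k\lambda_k|z-\lambda_k|^{-2}\lesssim|z|^{-1}$ outside any sector around $\R_+$. So $A$ is sectorial of angle $0$.

The function $F(z)=(0,(\lambda_k^{-z})_{k\le n})$ shows that $v_n=F(\frac12)$ satisfies $\|v_n\|_{X_{1/2}}\lesssim n^{\frac14+\frac1{2q}}$. The $\ell^2$-component of $Ae^{-tA}v_n$ is $(\lambda_k^{1/2}(1-t\lambda_k)e^{-t\lambda_k})_{k\le n}$, whose norm in $L^2(\R_+;\ell^2)$ is $\frac12n^{1/2}$. Hence \eqref{eq:SF} fails.
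\end{remark}

\section{Discrete maximal estimates}\label{sec:C}

In this section $\calK(t,f)=\inf\{\|f_0\|_{L^1}+t\|f_1\|_{L^p}\colon f=f_0+f_1\}$ is the $K$-functional of the couple $(L^1(\R_+),L^p(\R_+))$.

\subsection{Scalar recursions}

\begin{lemma}\label{lem:scalar}
Let $\zeta_1,\dots,\zeta_N\in\C$ satisfy $|\zeta_n|\le1$, and let $G\in L^2(0,t_N;\gamma(H,X_0))$ a.s.\ be progressively measurable. Put $U_0=0$, $U_n=\zeta_nU_{n-1}+\int_{J_n}G\,dW$ and $U^*=\max_n\|U_n\|$.
\begin{enumerate}[(1)]
\item $\E(U^*)^2\lesssim\E\int_0^{t_N}\|G\|_\gamma^2\,ds$.
\item Let $p\ge2$ and $\rho>0$. Suppose that $\|G\|_\gamma^2\le\beta_nf$ on $J_n$, where $f\ge0$ is a measurable process and the numbers $\beta_n\in[0,1]$ satisfy $\tau_n\beta_n\le\rho^{-1}(1-|\zeta_n|)$. Then
\[
\E(U^*)^p\lesssim\E\,\calK(\rho^{-1/p'},f)^{p/2}.
\]
\end{enumerate}
The implicit constants depend only on $p$ and $X_0$.
\end{lemma}

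\begin{proof}
\emph{Step 1: blocks.} Let $k_1=1$, and let $k_{i+1}$ be the first $n>k_i$ with $|\zeta_{k_i+1}\cdots\zeta_n|<\frac12$. If there is none, put $k_{i+1}=N+1$ and stop. For $k_i\le n<k_{i+1}$ let $P_n=\zeta_{k_i+1}\cdots\zeta_n$, with $P_{k_i}=1$, and let $I_i$ be the union of the corresponding intervals $J_n$. Then $\frac12\le|P_n|\le1$, and so
\begin{equation}\label{eq:block}
\sum_{k_i\le n<k_{i+1}}(1-|\zeta_n|)\le1+\log2\le2 .
\end{equation}
For $k_i\le n<k_{i+1}$ we can write
\[
U_n=P_n(Z_i+V_n),\qquad Z_i=\zeta_{k_i}U_{k_i-1},\qquad V_n=\sum_{j=k_i}^nP_j^{-1}\int_{J_j}G\,dW .
\]
Let $V^*=\max_{1\le n\le N}\|V_n\|$. We have $Z_1=0$ and, by the choice of $k_{i+1}$, $\|Z_{i+1}\|\le\frac12(\|Z_i\|+V^*)$. Hence $\|Z_i\|\le V^*$ for all $i$, and $U^*\le2V^*$. Applying \eqref{eq:BDG} on each block and summing, we get
\begin{equation}\label{eq:blockBDG}
\E(U^*)^m\lesssim\E\sum_i\Big(\int_{I_i}\|G\|_\gamma^2\,ds\Big)^{m/2},\qquad m\ge2 .
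\end{equation}
For $m=2$ this is (1).

\emph{Step 2: lowering the moment.} We use Lenglart's argument \cite{Len}. The process
\[
\Lambda(t)=\Big(\sum_i\Big(\int_{I_i\cap(0,t]}\|G\|_\gamma^2\,ds\Big)^p\Big)^{1/(2p)}
\]
is adapted, continuous and nondecreasing. Write $\Lambda=\Lambda(t_N)$. Stop $G$ when $\Lambda(t)$ reaches $\lambda$, and apply \eqref{eq:blockBDG} with $m=2p$. Chebyshev's inequality gives
\[
\P(U^*>\lambda)\le\P(\Lambda\ge\lambda)+C\lambda^{-2p}\,\E\min\{\Lambda,\lambda\}^{2p}.
\]
Integration against $p\lambda^{p-1}d\lambda$ yields $\E(U^*)^p\lesssim\E\Lambda^p$.

\emph{Step 3: estimating $\Lambda$.} Let $\beta=\sum_n\beta_n\one_{J_n}$. By \eqref{eq:block}, $\int_{I_i}\beta^{p'}\le\int_{I_i}\beta\le2/\rho$. If $f=f_0+f_1$, then H\"older's inequality gives
\[
\int_{I_i}\|G\|_\gamma^2\,ds\le\|f_0\|_{L^1(I_i)}+(2/\rho)^{1/p'}\|f_1\|_{L^p(I_i)} .
\]
Taking the $\ell^p$-norm in $i$, we find $\Lambda^2\le2\calK(\rho^{-1/p'},f)$. This proves (2).
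\end{proof}

The gain from using the moment $2p$ in Step 2 is that the resulting bounds can be integrated in $\rho$. This is the mechanism behind Jawerth's embedding \cite{Jaw}.

\begin{lemma}\label{lem:K}
If $p>2$, $0\le\alpha<\frac p2-1$ and $f\ge0$, then
\[
\int_0^\infty\rho^{\frac p2-1-\alpha}\,\calK(\rho^{-1/p'},f)^{p/2}\,\frac{d\rho}\rho\lesssim\int_0^\infty f(t)^{p/2}\,t^\alpha\,dt .
\]
\end{lemma}

\begin{proof}
Let $a=p/2$ and $a_0=a/(1+\alpha)\in(1,p)$. Define $\vartheta\in(0,1)$ by $1/a_0=1-\vartheta/p'$. The substitution $t=\rho^{-1/p'}$ turns the left-hand side into $p'\int_0^\infty(t^{-\vartheta}\calK(t,f))^a\frac{dt}t$. Since $(L^1,L^p)_{\vartheta,a}$ is the Lorentz space $L^{a_0,a}$ \cite[Theorem 5.3.1]{BL}, this is comparable to $\int_0^\infty f^*(t)^at^\alpha\,dt$, where $f^*$ is the decreasing rearrangement. As $t^\alpha$ is nondecreasing, the last integral is at most $\int_0^\infty f(t)^at^\alpha\,dt$.
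\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\subsubsection{Reduction to scalar recursions}
For $z\in\Gamma$ let $U_n(z)=\sum_{j\le n}R_{n,j}(z)B_z\Delta_j$. This is the recursion of Lemma \ref{lem:scalar} with $\zeta_n=r(\tau_nz)$ and $G=b(\tau_nz)B_zg$ on $J_n$. By \eqref{eq:dun},
\begin{equation}\label{eq:rep}
\|Ae^{-hA}Y_n\|=\Big\|\frac1{2\pi i}\int_\Gamma e^{-hz}U_n(z)\,dz\Big\|\le\int_\Gamma e^{-ch|z|}\|U_n(z)\|\,|dz| .
\end{equation}
Let $U^*(z)=\max_n\|U_n(z)\|$. Then \eqref{eq:lap}, applied on both rays of $\Gamma$, gives
\begin{equation}\label{eq:red}
\E\max_n\,[Y_n]^p_{1-\frac{1+\alpha}p,p}\lesssim\int_\Gamma|z|^{p-1-\alpha}\,\E\,U^*(z)^p\,\frac{|dz|}{|z|}.
\end{equation}

\subsubsection{The first estimate}
If $(p,\alpha)=(2,0)$, then by Lemma \ref{lem:scalar}(1) and \eqref{eq:B2}, the right-hand side of \eqref{eq:red} is bounded by a constant times
\[
\E\int_0^T\int_\Gamma\|B_zg(s)\|_\gamma^2\,|dz|\,ds\lesssim\|g\|^2_{2,0,X_{1/2,2}} .
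\]

Let $p>2$, $\rho=|z|$ and $f=\|g\|^2_{\gamma(H,X_{1/2,\infty})}$. By \eqref{eq:Bz}, $\|G\|_\gamma^2\lesssim|b(\tau_nz)|^2\rho^{-1}f$ on $J_n$. By Lemma \ref{lem:scheme}, a fixed small multiple of $|b(\tau_nz)|^2$ is an allowed choice of $\beta_n$ in Lemma \ref{lem:scalar}(2). Hence
\[
\E\,U^*(z)^p\lesssim\rho^{-p/2}\,\E\,\calK(\rho^{-1/p'},f)^{p/2}.
\]
Inserting this into \eqref{eq:red} and using Lemma \ref{lem:K}, we obtain \eqref{eq:max1}.

\subsubsection{The second estimate}
Let $r(\infty)=0$ and $\delta=\alpha/p\in[0,\frac12)$. With $c$ as in Lemma \ref{lem:scheme}(3), put
\[
v_n=\Big(t_n+\frac1{c\rho}\Big)^\delta,\qquad d_n=1+c\tau_n\rho .
\]
Then $t_n^\delta\le v_n\le d_n^{1/2}v_{n-1}$. The sequence $v_nU_n(z)$ satisfies the recursion of Lemma \ref{lem:scalar} with $\tilde\zeta_n=r(\tau_nz)v_n/v_{n-1}$ and $\tilde G=v_nG$ on $J_n$. By Lemma \ref{lem:scheme},
\[
|\tilde\zeta_n|^2\le d_n^{-1},\qquad\|\tilde G(s)\|_\gamma^2\lesssim d_n^{-1}\rho^{-1}(s^{2\delta}+\rho^{-2\delta})f(s),\quad s\in J_n .
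\]
We may take $\beta_n=c/(2d_n)$, since $\tau_n\beta_n=\frac1{2\rho}(1-d_n^{-1})\le\rho^{-1}(1-|\tilde\zeta_n|)$. Writing $f_\delta(s)=s^{2\delta}f(s)$, we obtain
\[
\E\max_n\big(t_n^\delta\|U_n(z)\|\big)^p\lesssim\rho^{-p/2}\,\E\Big(\calK(\rho^{-1/p'},f_\delta)^{p/2}+\rho^{-\alpha}\calK(\rho^{-1/p'},f)^{p/2}\Big).
\]
Now multiply \eqref{eq:rep} by $t_n^\delta$ and use \eqref{eq:lap} without weight. Apply Lemma \ref{lem:K} to $f_\delta$ with exponent $0$, and to $f$ with exponent $\alpha$. Since $f_\delta^{p/2}=s^\alpha f^{p/2}$, this proves \eqref{eq:max2}.

\subsubsection{The full norms}
There is nothing more to prove if $A$ is invertible. Let $T<\infty$ and $\sigma=1-\frac{1+\alpha}p$. It suffices to estimate $\E\max_n\|Y_n\|^p$, and constants may now depend on $T$. From $x=e^{-TA}x+\int_0^TAe^{-hA}x\,dh$ and H\"older's inequality,
\[
\|x\|\lesssim\|e^{-TA}x\|+[x]_{\sigma,p}.
\]
Also $\|Ae^{-TA}x\|\lesssim[x]_{\sigma,p}$, because $\|Ae^{-TA}x\|\lesssim\|Ae^{-hA}x\|$ for $h\le T$. By \eqref{eq:scheme},
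\[
e^{-TA}Y_n=\sum_{j\le n}(r(\tau_jA)-I)e^{-TA}Y_{j-1}+e^{-TA}\sum_{j\le n}b(\tau_jA)\Delta_j .
\]
By \eqref{eq:cons}, the first sum has norm $\lesssim\max_j[Y_j]_{\sigma,p}$, which has been estimated. The second is a martingale. By \eqref{eq:BDG}, the $p$-th moment of its maximum is $\lesssim\E(\int_0^T\|g\|_\gamma^2ds)^{p/2}\lesssim\|g\|^p_{p,\alpha,X_0}$, since $(p,\alpha)$ is admissible. This completes the proof.\qed

\end{document}
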